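\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Zeros}{\operatorname{Zeros}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Exceptional times of compact support for stable superprocesses:
a short proof by time sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

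\begin{document}
\maketitle

\begin{abstract}
Hong and Mytnik recently showed that a symmetric $\alpha$-stable
superprocess on $\R^d$, with $d\geq1$ and $0<\alpha<2$, has compact
support on a set of times of Hausdorff dimension one in every interval
of its life. They also showed that the support collapses near the
extinction point on a set of times of dimension one. We give a short
proof of both theorems. The process is observed on a finite grid of
times, where the branching property reduces the problem to a covering
by finitely many conditionally independent intervals. One second-moment
computation then gives the dimension bound with probability close to
one. The argument works for every L\'evy spatial motion. It also proves
their zero-set theorem for Feller diffusions with immigration, with an
explicit threshold.
\end{abstract}

\noindent\textbf{Keywords.} Stable superprocess; exceptional times;
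branching property; random covering; Hausdorff content.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 60J68; secondary 60J80, 60D05, 28A80.

\section{Introduction}

We denote by $M_F(\R^d)$ the finite Borel measures on $\R^d$, with the
weak topology. If $\mu\in M_F(\R^d)$, then $\mu(g)$ is the integral of
$g$, $\mu|_U$ is the restriction to $U$, and $S(\mu)$ is the closed
support, with $S(0)=\emptyset$. Hausdorff dimension is written $\dim$,
and $\Zeros(z)$ is the set where a function $z$ vanishes.

Let $d\geq1$ and $0<\alpha<2$. Under $\bP_x$, let $Y$ be the symmetric
$\alpha$-stable process in $\R^d$ started at $x$, with generator
$\Delta_\alpha=-(-\Delta)^{\alpha/2}$. Under $\P_\mu$, let $X$ be the
associated Dawson--Watanabe superprocess started at $\mu$. This is the
continuous strong Markov process in $M_F(\R^d)$ for which
\[
 X_t(g)-\mu(g)-\int_0^tX_s(\Delta_\alpha g)\dd s,\qquad g\in C_b^2(\R^d),
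\]
is a continuous local martingale with bracket $\int_0^tX_s(g^2)\dd s$.
Its total mass is a Feller branching diffusion, absorbed at $0$ at the
time $\zeta=\inf\{t\geq0:X_t=0\}$. Write $Q_t(\mu,\cdot)$ for the law of
$X_t$ under $\P_\mu$. We use three standard formulas
\cite[Section~II.5]{Per02}: for $t>0$ and bounded Borel $g$,
\begin{align}
 Q_t(\mu+\nu,\cdot)&=Q_t(\mu,\cdot)*Q_t(\nu,\cdot),\label{branch}\\
 \E_\mu[X_t(g)]&=\int\bE_x[g(Y_t)]\,\mu(\mathrm dx),\label{mean}\\
 \P_\mu(\zeta\leq t)&=e^{-2\mu(1)/t}.\label{ext}
\end{align}

By a result of Perkins \cite{Per90}, at a fixed positive time the
support of $X$ is almost surely empty or all of $\R^d$. The sets
\begin{align*}
 H&=\{t>0:S(X_t)\text{ is compact and nonempty}\},\\
 H_x^r&=\{t>0:\emptyset\neq S(X_t)\subseteq\overline{D(x,r)}\},
 \qquad D(x,r)=\{y:\norm{y-x}_\infty<r\},
\end{align*}
are therefore almost surely Lebesgue null. For $\mu\neq0$, Tribe
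\cite{Tri92} showed that the population dies out at a single random
point $F$, in the sense that
\begin{equation}\label{tribe}
 X_t/X_t(1)\longrightarrow\delta_F\quad\text{weakly as }t\uparrow\zeta,
 \qquad\P_\mu\text{-a.s.}
\end{equation}
For $d=1$ and $\alpha<1/2$ he also found times in $H_F^r$ accumulating
at $\zeta$. Hong and Mytnik obtained the next two theorems first for
$\alpha<2/3$ \cite{HM25}, and then in the following form \cite{HM26}.

\begin{theorem}\label{t1}
For all $d\geq1$, $\alpha\in(0,2)$ and $0\neq\mu\in M_F(\R^d)$, the
following holds $\P_\mu$-almost surely:
\[
 \dim\bigl(H\cap(s,t)\bigr)=1\qquad\text{whenever }0\leq s<t\leq\zeta.
\]
Consequently $H$ has dimension one and is dense in $[0,\zeta]$.
\end{theorem}

\begin{theorem}\label{t2}
For all $d\geq1$, $\alpha\in(0,2)$ and $0\neq\mu\in M_F(\R^d)$, the
following holds $\P_\mu$-almost surely:
\[
 \dim\bigl(H_F^r\cap(t,\zeta)\bigr)=1
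 \qquad\text{whenever }r>0\text{ and }0\leq t<\zeta.
\]
\end{theorem}

The purpose of this paper is to give a shorter proof of these results.

\begin{remark}
Besides the Markov property, path continuity of $X$ and
\eqref{branch}--\eqref{tribe}, the proof uses only that $Y$ is
c\`adl\`ag and translation invariant. Both theorems thus hold when $Y$
is any L\'evy process in $\R^d$.
\end{remark}

We describe the argument and compare it with \cite{HM26}. Both
\cite{HM25} and \cite{HM26} separate the mass that has stayed in a given
region from the descendants of the mass that has left it, and look for
times at which no such descendant is alive. They do this in continuous
time, with a killed superprocess and a superprocess with immigration.
We instead inspect the population only at the times $0,h,2h,\dots$. The
mass $\xi_k$ first seen outside the region at time $kh$ starts an
ordinary superprocess, whose lifetime $\zeta_k$ has the law \eqref{ext}.
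This decomposition follows at once from \eqref{branch}, and by
\eqref{mean} the mean of $\sum_k\xi_k$ is bounded by an exit probability
of $Y$. It remains to show that, when this mean is small, the intervals
$(kh,kh+\zeta_k)$ leave uncovered a set of grid times whose Hausdorff
content is bounded below uniformly in $h$.

The same estimate proves the third result of \cite{HM26}, which is their
main tool. The explicit value of $\kappa$ is a by-product of our proof.

\begin{theorem}\label{t4}
Given $\theta,\eta\in(0,1)$ and a nonempty open interval
$J\subset(0,1)$, put
\[
 \kappa=|J|\,\min\{(1-\theta)/2,\ \eta/9\}^2.
\]
Suppose that $a$ is a nonrandom continuous nondecreasing function on
$[0,1]$ with $a(0)=0$ and $a(1)\leq\kappa$, that $B$ is an
$(\cF_t)$-Brownian motion, and that $Z$ is a nonnegative adapted
solution of
\[
 Z_t=\int_0^t\sqrt{Z_s}\dd B_s+a(t).
\]
Then $\P\bigl(\dim(\Zeros(Z)\cap J)\geq\theta\bigr)\geq1-\eta$.
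\end{theorem}

Second moments are a classical tool for random coverings; see Shepp
\cite{She72} and Kahane \cite[Chapter~11]{Kah85}. Dimensions of
uncovered sets were computed by Fitzsimmons, Fristedt and Shepp
\cite{FFS85} in the homogeneous case, and by Ojala, Suomala and Wu
\cite{OSW17} for regular inhomogeneous intensities. Foucart and Uribe
Bravo \cite{FUB14} identified zero sets of branching processes with
immigration as uncovered sets. Our sampled masses are a discrete-time
analogue of Dynkin's exit measures \cite{Dyn91}.

From \cite{HM26} we keep the idea of running the second-moment and
energy method only over good times, those at which the backward averages
of the immigration are at most $\delta$. Lemmas~\ref{two} and~\ref{max}
are discrete counterparts of their two-point and maximal estimates. The
martingale in Section~\ref{s:feller} and the stopping times in the proof
of Theorem~\ref{t2} also appear there. No result of \cite{HM25,HM26} is
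assumed. Sampling, and three further changes, account for the saving.
\begin{enumerate}[(i)]
\item Sampling removes the killed generator, the immigration process and
all estimates on the stable law. Initial mass outside the region is
simply the term $\xi_0$, so it needs no separate treatment.
\item The second moment in Section~\ref{s:zero} tends to the square of
the first as $\delta\downarrow0$. A probability close to one therefore
comes out directly. In \cite{HM26} a positive probability is obtained
first, and is then amplified by a localization argument based on Poisson
excursions.
\item We pass to the limit in the Hausdorff content, so no limiting
random measure has to be constructed.
\end{enumerate}

\section{Sampled superprocesses}

Let $Z=(Z_t,\,0\leq t\leq T)$ be a continuous nonnegative process. We
say that $Z$ has \emph{sampled immigration at most $\eps$} if the
following holds for every $n\geq1$, with $h=T/n$. On some probability
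space there are a copy of the vector $(Z_{kh})_{0\leq k<n}$ and
nonnegative random variables $\xi_k,\zeta_k$, $0\leq k<n$, such that
\begin{enumerate}[(a)]
\item $\E\bigl[\sum_k\xi_k\bigr]\leq\eps$;
\item given $\xi=(\xi_k)$, the $\zeta_k$ are independent and
$\P(\zeta_k\leq t\mid\xi)=e^{-2\xi_k/t}$ for $t>0$;
\item $Z_{kh}\leq\xi_k$ whenever $\zeta_j\leq(k-j)h$ for all $j<k$.
\end{enumerate}

For a nonempty closed set $U\subseteq\R^d$ and $T>0$, put
\[
 \phi_U(x)=1\wedge\operatorname{dist}(x,U),\qquad
 \pi_{U,T}(x)=\bP_x(Y_s\notin U\text{ for some }s\in[0,T]).
\]

\begin{proposition}\label{sample}
Under $\P_\mu$, the process $(X_t(\phi_U),\,0\leq t\leq T)$ has sampled
immigration at most $\mu(\pi_{U,T})$.
\end{proposition}

\begin{proof}
Fix $h=T/n$. Let $(V_k)$ be the Markov chain in $M_F(\R^d)$ with
$V_0=\mu$ that moves from $\nu$ according to $Q_h(\nu|_U,\cdot)$. Given
this chain, let $W^0,W^1,\dots$ be independent superprocesses with
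$W^k_0=V_k|_{U^c}$. Let $\xi_k=V_k(U^c)$, let $\zeta_k$ be the
extinction time of $W^k$, and set
\begin{equation}\label{dec}
 \widetilde X_k=V_k+\sum_{j<k}W^j_{(k-j)h}
 =V_k|_U+\sum_{j\leq k}W^j_{(k-j)h}.
\end{equation}
Let $\cG_k$ be generated by $V_0,\dots,V_k$ and the $W^j_{ih}$ with
$i+j\leq k$. The conditional law of $W^j$ depends on the chain only
through $V_j$. Hence, given $\cG_k$, the measures $V_{k+1}$ and
$W^j_{(k+1-j)h}$, $j\leq k$, are independent, with laws
$Q_h(V_k|_U,\cdot)$ and $Q_h(W^j_{(k-j)h},\cdot)$. Their sum is
$\widetilde X_{k+1}$. By \eqref{branch} and \eqref{dec}, it has
conditional law $Q_h(\widetilde X_k,\cdot)$. As $\widetilde X_0=\mu$, the
sequence $(\widetilde X_k)$ is a copy of $(X_{kh})$.

Property (b) is \eqref{ext}. If $\zeta_j\leq(k-j)h$ for all $j<k$, then
$\widetilde X_k=V_k$, and (c) follows from $\phi_U\leq\1_{U^c}$.
Finally, $k$ applications of \eqref{mean} give
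\[
 \E[\xi_k]=\int\bP_x\bigl(Y_{jh}\in U\text{ for all }j<k,\
 Y_{kh}\notin U\bigr)\,\mu(\mathrm dx).
\]
These events are disjoint for different $k$, so summing over $k<n$
gives (a).
\end{proof}

\section{Zero-set estimate}\label{s:zero}

\begin{proposition}\label{key}
Let $0<\delta<1/9$. If a continuous nonnegative process $Z$ on $[0,T]$
has sampled immigration at most $\delta^2T$, then
\[
 \P\bigl(\dim(\Zeros(Z)\cap(0,T))\geq1-2\delta\bigr)\geq1-9\delta.
\]
\end{proposition}

Replacing $Z_t,\xi_k,\zeta_k$ by $Z_{Tt}/T,\ \xi_k/T,\ \zeta_k/T$, we
may take $T=1$. Fix $n$ and variables as in (a)--(c). We call an index
$k\in\{0,\dots,n-1\}$
\begin{itemize}
\item \emph{free} if $\zeta_j\leq(k-j)/n$ for all $j<k$;
\item \emph{good} if $\xi_j+\dots+\xi_k\leq\delta(k-j+1)/n$ for all
$j\leq k$, and \emph{bad} otherwise.
\end{itemize}
Goodness depends only on $\xi$. By (c), $Z_{k/n}\leq\xi_k\leq1/n$ when
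$k$ is good and free. By (b),
\[
 p_k:=\P(k\text{ is free}\mid\xi)
 =\exp\Bigl\{-2\sum_{j<k}\frac{n\xi_j}{k-j}\Bigr\}>0.
\]

\subsection{Two-point estimate}

\begin{lemma}\label{two}
Let $k\leq l$ and $q=l-k+1$. On the event that $l$ is good,
\[
 \P(k\text{ and }l\text{ are free}\mid\xi)
 \leq e^{4\delta}(n/q)^{2\delta}p_kp_l.
\]
\end{lemma}

\begin{proof}
Both indices are free exactly when $k$ is free and $\zeta_j\leq(l-j)/n$
for $k\leq j<l$. With $b_i=n\xi_{l-i}$, the conditional probability
therefore equals
\[
 p_k\exp\Bigl\{-2\sum_{k\leq j<l}\frac{n\xi_j}{l-j}\Bigr\}
 =p_kp_l\exp\Bigl\{2\sum_{i=q}^l\frac{b_i}{i}\Bigr\}.
\]
Since $l$ is good, every partial sum of $\sum_{i=0}^l(b_i-\delta)$ is at
most $0$. The weights $1/(i\vee q)$ are positive and nonincreasing in
$i$, so Abel summation gives
\[
 \sum_{i=q}^l\frac{b_i}{i}\leq\sum_{i=0}^l\frac{b_i}{i\vee q}
 \leq\sum_{i=0}^n\frac{\delta}{i\vee q}
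 \leq\delta\Bigl(2+\log\frac nq\Bigr).\qedhere
\]
\end{proof}

\subsection{Maximal estimate}

The next lemma is the discrete form of F.~Riesz's rising sun lemma.

\begin{lemma}\label{max}
The expected number of bad indices is at most $\delta n$.
\end{lemma}

\begin{proof}
The largest bad index is the right end of a block of consecutive indices
on which $\xi$ has average greater than $\delta/n$. Select such a block,
and repeat with the largest bad index to its left, if there is one. This
covers all bad indices by disjoint blocks of total size at most
$(n/\delta)\sum_k\xi_k$. Now use (a) with $\eps=\delta^2$.
\end{proof}

\subsection{Energy estimate}

For $K\subseteq\R$, let $\cH^\theta_\infty(K)$ be the infimum of
$\sum_i|I_i|^\theta$ over countable covers of $K$ by open intervals
$I_i$. If $\cH^\theta_\infty(K)>0$, then $\dim K\geq\theta$. The map
$z\mapsto\cH^\theta_\infty(\Zeros(z))$ is upper semicontinuous on
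$C([0,1])$, so the dimension of a zero set is a measurable function of
the path.

\begin{proof}[Proof of Proposition~\ref{key}]
Define a random step function on $[0,1)$ by
\[
 f(t)=p_k^{-1}\1_{\{k\text{ is good and free}\}},\qquad k=\lfloor nt\rfloor.
\]
It vanishes outside
$K_n=\{t\in[0,1):Z_{\lfloor nt\rfloor/n}\leq1/n\}$. If $s\leq t$,
$k=\lfloor ns\rfloor$ and $l=\lfloor nt\rfloor$, then
$t-s\leq(l-k+1)/n$. Conditioning on $\xi$ and using Lemmas~\ref{max}
and~\ref{two}, we get
\[
 \E\norm f_1\geq1-\delta,\qquad
 \E[f(s)f(t)]\leq e^{4\delta}|t-s|^{-2\delta}.
\]
Fix $0<\theta<1-2\delta$ and put
$\cE=\iint f(s)f(t)|t-s|^{-\theta}\dd s\dd t$. Integrating the second
bound over the unit square gives
\begin{equation}\label{mom}
 \E\bigl[\norm f_1^2\bigr]\leq\beta:=\frac{e^{4\delta}}{(1-\delta)(1-2\delta)},
 \qquad \E[\cE]\leq C,
\end{equation}
where $C<\infty$ depends only on $\delta$ and $\theta$.

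We next use the inequality behind Frostman's criterion (compare
\cite[Section~4.3]{MP10}). Let $(I_i)$ cover $K_n$, and let $m_i$ be the
integral of $f$ over $I_i\setminus\bigcup_{j<i}I_j$. By
Cauchy--Schwarz,
\[
 \norm f_1^2=\Bigl(\sum_im_i\Bigr)^2
 \leq\sum_i|I_i|^\theta\sum_i\frac{m_i^2}{|I_i|^\theta}
 \leq\cE\sum_i|I_i|^\theta.
\]
For $c>0$ let $A_n=\{\cH^\theta_\infty(K_n)\geq c\}$. Off $A_n$ we have
$\norm f_1\leq\sqrt{c\,\cE}$. Splitting the expectation according to
$A_n$ and using Cauchy--Schwarz with \eqref{mom}, we obtain
\begin{equation}\label{split}
 1-\delta\leq\E\norm f_1\leq\sqrt{\beta\,\P(A_n)}+\sqrt{cC}.
\end{equation}

The event $A_n$ depends only on $(Z_{k/n})_{k<n}$, so \eqref{split}
holds for every $n$ on the original probability space of $Z$. If open
intervals $I_i$ cover $\Zeros(Z)$, then $Z$ is bounded away from $0$ on
the compact set $[0,1]\setminus\bigcup_iI_i$. By uniform continuity, the
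$I_i$ then cover $K_n$ for all large $n$. Hence
$\cH^\theta_\infty(\Zeros(Z))\geq c$ whenever infinitely many $A_n$
occur, and
\[
 \P(\dim\Zeros(Z)\geq\theta)\geq\P\bigl(\limsup_nA_n\bigr)
 \geq\limsup_n\P(A_n).
\]
Combine this with \eqref{split}, let $c\downarrow0$, and then let
$\theta\uparrow1-2\delta$. The result is
\[
 \P(\dim\Zeros(Z)\geq1-2\delta)\geq\frac{(1-\delta)^2}{\beta}
 =(1-\delta)^3(1-2\delta)e^{-4\delta}\geq1-9\delta.
\]
Removing the endpoints $0$ and $1$ does not affect this event.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}\label{s:feller}

This subsection is not needed for Theorems~\ref{t1} and~\ref{t2}.

\begin{proof}[Proof of Theorem~\ref{t4}]
Write $J=(s,s+T)$ and $\delta=\min\{(1-\theta)/2,\eta/9\}$, so that
$a(1)\leq\delta^2T$. By Proposition~\ref{key}, it suffices to show that
$(Z_{s+t},\,0\leq t\leq T)$ has sampled immigration at most $a(1)$.

For $\lambda\geq0$ let $u_t(\lambda)=2\lambda/(2+\lambda t)$, which
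solves $\partial_tu=-u^2/2$. By It\^o's formula,
\[
 r\longmapsto\exp\Bigl\{-u_{t-r}(\lambda)Z_r
 +\int_0^ru_{t-v}(\lambda)\dd a(v)\Bigr\},\qquad0\leq r\leq t,
\]
is a local martingale, and it is bounded by $e^{\lambda a(1)}$. Thus
\begin{equation}\label{lap}
 \E[e^{-\lambda Z_t}\mid\cF_r]=e^{-u_{t-r}(\lambda)Z_r}L_{r,t}(\lambda),
 \qquad
 L_{r,t}(\lambda)=\exp\Bigl\{-\int_r^tu_{t-v}(\lambda)\dd a(v)\Bigr\}.
\end{equation}
The same computation without $a$ shows that $e^{-u_h(\lambda)z}$ is the
Laplace transform at time $h$ of a Feller diffusion started at $z$.
Since $u_v(\lambda)=\int_0^\infty(1-e^{-\lambda x})4v^{-2}e^{-2x/v}\dd x$
for $v>0$, the function $L_{r,t}$ is the Laplace transform of an
infinitely divisible law on $[0,\infty)$. Its mean is $a(t)-a(r)$.

Let $h=T/n$, $t_{-1}=0$ and $t_k=s+kh$ for $0\leq k<n$. Take independent
$\xi_k$ with Laplace transforms $L_{t_{k-1},t_k}$. Given these, take
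independent Feller diffusions $W^k$ started at $\xi_k$, with extinction
times $\zeta_k$. The sums $\sum_{j\leq k}W^j_{(k-j)h}$ form a Markov
chain which, by \eqref{lap}, has the same initial law and transitions as
$(Z_{t_k})$. Now (a) holds because $\E\sum_k\xi_k=a(t_{n-1})\leq a(1)$,
(b) is \eqref{ext}, and (c) holds with equality.
\end{proof}

\section{Local support estimate}

For a nonempty closed set $U$, let $\Gamma_U=\{t>0:S(X_t)\subseteq U\}$.
This set includes the times after extinction.

\begin{proposition}\label{local}
Let $0<\delta<1/9$ and $T>0$. If $\mu\in M_F(\R^d)$ satisfies
$\mu(\pi_{U,T})\leq\delta^2T$, then
\[
 \P_\mu\bigl(\dim(\Gamma_U\cap(0,T))\geq1-2\delta\bigr)\geq1-9\delta.
\]
\end{proposition}

\begin{proof}
The process $X_t(\phi_U)$ is continuous, and it vanishes exactly when
$S(X_t)\subseteq U$. Apply Propositions~\ref{sample} and~\ref{key}.
\end{proof}

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}

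\begin{proof}[Proof of Theorem~\ref{t1}]
Let $U_R=\overline{D(0,R)}$ and $\Gamma=\bigcup_{R\in\mathbb N}\Gamma_{U_R}$,
so that $H=\Gamma\cap(0,\zeta)$. Fix $T>0$ and any $\mu\in M_F(\R^d)$.
The paths of $Y$ are bounded on $[0,T]$, so $\mu(\pi_{U_R,T})\to0$ as
$R\to\infty$, by dominated convergence. For each $\delta\in(0,1/9)$,
Proposition~\ref{local} with $R$ large gives
\[
 \P_\mu\bigl(\dim(\Gamma\cap(0,T))\geq1-2\delta\bigr)\geq1-9\delta.
\]
Letting $\delta\downarrow0$ shows that $\dim(\Gamma\cap(0,T))=1$ almost
surely. By the Markov property, almost surely
$\dim(\Gamma\cap(s,t))=1$ for all rational $0\leq s<t$, and hence for
all real $0\leq s<t$. When $t\leq\zeta$, this set is $H\cap(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix a closed cube $U$ with interior $U^\circ$, and put
\[
 \Lambda_U=\inf_{0\leq t<\zeta}\dim\bigl(\Gamma_U\cap(t,\zeta)\bigr).
\]
We claim that
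\begin{equation}\label{claim}
 \P_\mu(F\in U^\circ,\ \Lambda_U<1)=0.
\end{equation}
For $0<m<\mu(1)$ let $\sigma_m=\inf\{t:X_t(1)=m\}$. By continuity,
$X_{\sigma_m}(1)=m$, $\sigma_m<\zeta$, and $\sigma_m\uparrow\zeta$ as
$m\downarrow0$. Fix $\delta\in(0,1/9)$ and consider the events
\[
 B_m=\{X_{\sigma_m}(\pi_{U,\delta m})\leq\delta^3m\},\qquad
 C_m=\{\dim(\Gamma_U\cap(\sigma_m,\zeta))<1-2\delta\}.
\]
Apply the strong Markov property at $\sigma_m$. By \eqref{ext}, the
process dies by time $\sigma_m+\delta m$ with probability
$e^{-2/\delta}\leq\delta$. On $B_m$, Proposition~\ref{local} applies to
the initial measure $X_{\sigma_m}$ with $T=\delta m$. Therefore
\[
 \P_\mu(B_m\cap C_m)\leq10\delta.
\]
If $F\in U^\circ$, choose $\rho>0$ with $D(F,2\rho)\subseteq U$. Then
\[
 \frac{X_{\sigma_m}(\pi_{U,\delta m})}{m}
 \leq\frac{X_{\sigma_m}(D(F,\rho)^c)}{X_{\sigma_m}(1)}
 +\bP_0\Bigl(\sup_{s\leq\delta m}\norm{Y_s}_\infty\geq\rho\Bigr).
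\]
As $m\downarrow0$, the first term tends to $0$ by \eqref{tribe}, and the
second by right continuity of $Y$. So $B_m$ occurs for all small $m$. If
$\Lambda_U<1-2\delta$, then $C_m$ also occurs for all small $m$. Fatou's
lemma along a sequence $m\downarrow0$ now gives
\[
 \P_\mu(F\in U^\circ,\ \Lambda_U<1-2\delta)\leq10\delta,
\]
and \eqref{claim} follows on letting $\delta\downarrow0$.

Thus, almost surely, $\Lambda_U=1$ for every closed cube $U$ with
rational center and side length such that $F\in U^\circ$. For any $r>0$,
one of these cubes is contained in $D(F,r)$. For that cube
$\Gamma_U\cap(0,\zeta)\subseteq H_F^r$, which proves the theorem.
\end{proof}

\end{document}
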